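# Minimax Switchback Experiments without Carryover Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal switchback designs have been derived under assumptions that limit carryover, such as a known finite order, fast mixing, or an outcome model. We solve the design problem without such assumptions. Outcomes are bounded by $B$ and may depend arbitrarily on the entire assignment history. The estimands compare sustained treatment with sustained control, starting from the realized history, and average over any distribution of time windows. For the sequentially weighted Horvitz–Thompson estimator, we find the exact finite-sample minimax design, allowing for adaptation to observed outcomes. Its risk is $4B^2$ times the probability that two random windows overlap. For the lag-$p$ effect over $T$ periods this is about $4(2p+1)B^2/T$. The optimal regular switchback has risk about $16pB^2/T$ and needs carryover to end within $p$ periods. We then allow arbitrary estimators and determine the minimax risk up to universal constants for every distribution of windows. For geometrically distributed windows, one Markov design attains the efficiency bound under every baseline process, and we obtain the sharp minimax constant for small effects. We also give confidence intervals that are valid in finite samples.

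## 1. Introduction

A firm whose customers interact through a shared market often experiments on the market as a whole, turning a new policy on and off over time. The main obstacle in such a switchback experiment is carryover: earlier assignments continue to affect later outcomes.

Bojinov, Simchi-Levi, and Zhao (2023), henceforth BSZ, formulated the choice of a switchback as a minimax problem. They assume that carryover lasts a known number $m$ of periods. They fix a Horvitz–Thompson estimator and optimize over *regular* designs, which flip independent coins at preselected times. They leave adaptive designs and other estimands open, and they note that learning $m$ takes a great deal of data.

Other work on optimal design also restricts carryover. Hu (2026) assumes a finite order and reduces the worst-case risk with random run durations. Glynn, Johari, and Rasouli (2020) and Hu and Wager (2022) assume Markovian dynamics. Guo and Liang (2026) optimize Markov designs in a linear impulse-response model. Kandiros, Harshaw, and Sävje (2026) bound the minimax risk over designs and estimators for a known interference graph, with upper and lower bounds that need not match.

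Bojinov and Shephard (2019) showed that effects measured from the realized history can be estimated with no restriction on carryover; see also Bojinov, Rambachan, and Shephard (2021) and the related excursion effects of Boruvka et al. (2018). These papers take the design as given. With independent fair coins, the worst-case variance for a treatment sustained over $p+1$ periods grows like $2^p/T$. To our knowledge, neither the optimal design nor the best attainable precision has been determined in this setting.

**Applications.** Unrestricted carryover matters when a policy changes a slowly moving state. A price change can alter inventories and driver participation for an unknown length of time. A medication can have lasting effects on a single patient. Our guarantees cover these cases, including irreversible effects.

**Main Contributions.** First, we solve the minimax design problem exactly for the sequentially weighted Horvitz–Thompson estimator (Theorem 1). The solution assigns each arm with probability proportional to the weight of its unfinished observations. It does not look at outcomes, yet no adaptive design improves on it. When the assumption of BSZ does hold, our procedure estimates their estimand with strictly smaller worst-case risk, about half of theirs for long carryover.

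Second, we determine the minimax risk over all adaptive designs and all estimators, up to universal constants, for every weighting of windows and every $T$ (Theorem 2). The answer is the root of a scalar equation.

Third, for geometric windows we show that one design is simultaneously optimal under every distribution of the baseline outcomes (Theorem 3). We also find the sharp minimax constant over all procedures when effects are small relative to the baseline (Theorem 4).

**Roadmap.** Section 2 sets up the problem. Section 3 gives the optimal designs and lower bounds. Section 4 treats inference, and Section 5 discusses practice and limitations. All proofs are in the E-Companion.

## 2. Notations, Assumptions, and Sequential Designs

### 2.1. Assignment Paths and Potential Outcomes

A single unit receives an assignment $W_t\in\{0,1\}$ in each period $t\in[T]=\{1,\dots,T\}$. We write $w_{1:t}=(w_1,\dots,w_t)$ and make two assumptions.

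**Assumption 1 (Non-anticipation).** The potential outcome in period $t$ is a function $Y_t(w_{1:t})$ of the assignments up to $t$.

**Assumption 2 (Boundedness).** $|Y_t(w_{1:t})|\le B$ for all $t$ and $w_{1:t}$.

A *schedule* $\mathbb Y$ is the collection of all potential outcomes, and $\mathcal Y$ is the set of schedules satisfying these assumptions. The schedule is fixed, and we observe $Y_t^{\rm obs}=Y_t(W_{1:t})$.

### 2.2. Causal Effects

The estimand must depend on the realized history, because no fixed contrast can be estimated consistently.

**Proposition 1 (Fixed Contrasts).** *Let $\theta=\sum_t\sum_{w_{1:t}}c(w_{1:t})Y_t(w_{1:t})$. Suppose the coefficients are nonrandom, sum to zero in each period, and have absolute values summing to $2$. Every design and estimator has worst-case mean squared error at least $B^2/4$ for $\theta$.*

For a *window* $[s,t]$ with $1\le s\le t\le T$, and an arm $w\in\{0,1\}$, let
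$$Y^w_{s,t}=Y_t(W_{1:s-1},w,\dots,w).$$
This is the outcome at $t$ if the firm commits to arm $w$ from period $s$ onward. Given weights $a_{s,t}\ge0$ summing to one, define
$$\tau_a=\sum_{s\le t}a_{s,t}\,\big(Y^1_{s,t}-Y^0_{s,t}\big).\tag{1}$$

**Example 1 (Lag-$p$ Effect).** Give weight $1/(T-p)$ to each window of length $p+1$. This is an estimand of Bojinov and Shephard (2019), and BSZ use it to discuss a misspecified carryover order. If carryover has order $m\le p$, then it equals the global effect
$$\frac1{T-p}\sum_{t>p}\big[Y_t(1,\dots,1)-Y_t(0,\dots,0)\big].$$
More generally, if assignments before $t-p$ can change $Y_t$ by at most $\epsilon$, the two differ by at most $2\epsilon$.

**Example 2 (Discounted Effect).** For $\gamma\in[0,1)$, take $a_{1,t}=\gamma^{t-1}/T$ and $a_{s,t}=(1-\gamma)\gamma^{t-s}/T$ for $s\ge2$. Then $\tau_a$ is a normalized average, over launch dates, of the discounted gain from adopting the treatment for the rest of the horizon.

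### 2.3. Designs and Estimation

A *design* specifies the probability $q_t$ that $W_t=1$ as any measurable function of $(W_{1:t-1},Y^{\rm obs}_{1:t-1})$. An *estimator* is any measurable function of the observed data. A *procedure* consists of a design and an estimator. Its *risk* is $\mathbb E(\widehat\tau-\tau_a)^2$, and it is *unbiased* if $\mathbb E(\widehat\tau-\tau_a)=0$ for every $\mathbb Y\in\mathcal Y$.

Letting the estimator use auxiliary coin flips gains nothing. Their conditional law given the data does not depend on $\mathbb Y$, so we can average over them without changing the bias or increasing the risk.

Let $L_t^1=W_t/q_t$ and $L_t^0=(1-W_t)/(1-q_t)$, with $0/0=0$. The sequentially weighted Horvitz–Thompson estimator is
$$\widehat\tau_a=\sum_{s\le t}a_{s,t}\,Y_t^{\rm obs}\Big(\prod_{r=s}^tL_r^1-\prod_{r=s}^tL_r^0\Big).\tag{2}$$
It uses probabilities conditional on the past, as in Bojinov and Shephard (2019). The estimator of BSZ uses marginal probabilities.

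For $u\ge t$, define
$$g_t^w(u)=\sum_{s\le t}a_{s,u}\prod_{r=s}^{t-1}L_r^w,\qquad M_t^w=\sum_{u\ge t}g_t^w(u).\tag{3}$$
We call $M_t^w$ the *pending weight* of arm $w$. It is the weight on unfinished windows that will be lost unless $W_t=w$. It is known before period $t$ and can be computed from
$$g_1^w(u)=a_{1,u},\qquad g^w_{t+1}(u)=L_t^w\,g_t^w(u)+a_{t+1,u}.\tag{4}$$

A design is *positive* if, at every history it can reach, each arm with positive pending weight has positive probability. No other design admits an unbiased estimator (Lemma 3 in the E-Companion).

## 3. Design of Switchback Experiments under the Minimax Rule

### 3.1. The Exact Minimax Design

Draw two independent windows $I$ and $I'$ from the distribution $a$, and define
$$\Omega=\Pr(I\cap I'\neq\emptyset).$$
Our first lemma attributes the estimation error to individual coin flips. Let $A_t^w=\sum_{u\ge t}g_t^w(u)Y^w_{t,u}$, so that $|A_t^w|\le BM_t^w$.

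**Lemma 1 (Martingale Decomposition).** *Under a positive design, $\widehat\tau_a-\tau_a=\sum_t\xi_t$, where $\xi_t=0$ if $q_t\in\{0,1\}$, and otherwise*
$$\xi_t=(W_t-q_t)\Big(\frac{A_t^1}{q_t}+\frac{A_t^0}{1-q_t}\Big).$$
*The $\xi_t$ are martingale differences, so $\widehat\tau_a$ is unbiased.*

Each choice of $q_t$ changes later pending weights, which suggests a difficult dynamic program. The next identity removes that difficulty.

**Lemma 2 (Conservation).** *For every positive design and every schedule, $\sum_t\mathbb E[M_t^1M_t^0]=\Omega$.*

**Definition 1 (Proportional Design).** Assign treatment with probability
$$q_t=\frac{M_t^1}{M_t^1+M_t^0},$$
using $q_t=1/2$ if both pending weights vanish.

**Theorem 1 (Optimal Design).** *For every $T$ and every choice of weights $a$,*
$$\min_{\text{positive designs}}\ \sup_{\mathbb Y\in\mathcal Y}\ \mathbb E(\widehat\tau_a-\tau_a)^2=4B^2\,\Omega.$$
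*The proportional design attains the minimum. Every minimax design that does not use outcomes agrees with it at each reachable history with $M_t^1+M_t^0>0$.*

The proofs are in Section EC.3. Counting overlapping pairs in Example 1 gives the following.

**Corollary 1 (Lag-$p$ Effect).** *If $n=T-p\ge p$, the minimax risk in Theorem 1 is*
$$4B^2\,\frac{(2p+1)n-p(p+1)}{n^2}.$$

Suppose that carryover has order $m=p\ge1$ and that $T/m\ge4$ is an integer. The optimal procedure of BSZ then has the same estimand and worst-case risk $16B^2m(n-m)/n^2$. Our risk is strictly smaller, because the difference is $4B^2[(2m-1)n-3m^2+m]/n^2$ and $n\ge3m$. As $T\to\infty$, the ratio of the risks tends to $(2m+1)/(4m)$.

**Table 1.** Worst-case risks from the two formulas, for $T=120$ and $B=10$.

| $m=p$ | 1 | 2 | 5 | 10 |
|---|---|---|---|---|
| Optimal procedure of BSZ | 13.33 | 26.66 | 66.54 | 132.23 |
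| Proportional design with (2) | 10.03 | 16.78 | 37.35 | 72.73 |

**Example 3.** Let $T=4$ and $p=1$. The first assignment is a fair coin. The second repeats it with probability $3/4$. The third repeats the second with probability $7/10$ if $W_2=W_1$, and with probability $5/6$ otherwise. The fourth repeats the third. The worst-case risk is $28B^2/9$, compared with $32B^2/9$ for BSZ.

### 3.2. The Minimax Risk over All Estimators

We now allow biased and nonlinear estimators. Let $R^*(a)$ be the infimum, over all procedures, of the worst-case risk on $\mathcal Y$.

Write $b_s=\sum_{t\ge s}a_{s,t}$ for the weight of the windows that start at $s$. The *span* of $[s,t]$ is
$$\lambda_{s,t}=b_s+\dots+b_t.$$
Let $\Lambda\in(0,1]$ be the span of a window drawn from $a$. Define $\rho\in(0,1]$ by
$$\rho^2=\mathbb E\min(\Lambda,\rho).\tag{5}$$
The root exists and is unique, because $\mathbb E\min(\Lambda,\rho)/\rho^2$ decreases strictly and continuously from infinity to a value at most one.

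**Theorem 2 (Minimax Risk).** *For every $T$ and every choice of weights $a$,*
$$\frac{B\rho}{32}\le\sqrt{R^*(a)}\le3B\rho.$$
*The upper bound is achieved by discarding the windows with span greater than $\rho$ and applying the proportional design and estimator (2) to the remaining weights.*

The proof is in Section EC.4. The lower bound rests on a trade-off. A design that avoids long runs learns little about sustained treatment. A design that uses long runs does not learn what a switch would have done during those runs. We construct one family of random schedules that imposes both costs at all time scales.

Two windows overlap exactly when one starts inside the other, so $\mathbb E\Lambda\le\Omega\le2\mathbb E\Lambda$. Since $\rho\Lambda\le\min(\Lambda,\rho)\le\Lambda$, we obtain $\Omega/2\le\rho\le\sqrt\Omega$. Therefore, **for fixed $B$, a sequence of estimands (1) can be estimated uniformly consistently if and only if $\Omega\to0$.** For the lag-$p$ effect, (5) gives $R^*\asymp B^2(p+1)/T$ for all $0\le p<T$.

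**Example 4 (Two Horizons).** Give total weight $\epsilon\le1/2$ to the lag-$p$ effect, where $1\le p\le T/2$, and the rest to the lag-$0$ effect. Equation (5) gives
$$R^*\asymp B^2\Big[\frac1T+\min\Big(\epsilon^2,\frac{\epsilon p}T\Big)\Big].$$
When $\epsilon\ge p/T$, the cost of the long horizon is linear in $\epsilon$, although rescaling an estimand by $\epsilon$ multiplies its risk by $\epsilon^2$. The two horizons compete for the same periods.

### 3.3. Sharp Results for the Discounted Effect

Let $Z_t=2W_t-1$ and $Z_0=0$. For Example 2, the proportional design is the following *Markov design*: start with a fair coin, and then repeat the previous assignment with probability $(1+\gamma)/2$. Estimator (2) becomes
$$\widehat\tau_a=\frac2T\sum_tZ_tY_t^{\rm obs}.$$
Thus the simple comparison of treated and control periods, with no washout, is exactly unbiased for the discounted effect under arbitrary carryover. The link between geometric durations and discounting is familiar from reinforcement learning (e.g., Kakade and Langford 2002).

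For any functions $\widehat V_t$ of the data before period $t$, the augmented estimator
$$\widehat\tau^{\rm aug}=\frac2T\sum_t\Big[Z_tY_t^{\rm obs}-(Z_t-\gamma Z_{t-1})\widehat V_t\Big]\tag{6}$$
is also unbiased. One might expect the best design to depend on the trend or autocorrelation of the outcomes. For the variance under no effect, it does not.

**Theorem 3 (Uniform Optimality).** *Let the baseline $x_{1:T}$ have any distribution on $[-B,B]^T$, and let $Y_t(w_{1:t})=x_t$. Put $V_t=\sum_{u\ge t}\gamma^{u-t}x_u$, $\kappa_1=1$, and $\kappa_t=1-\gamma^2$ for $t\ge2$. Every procedure that is unbiased on $\mathcal Y$ for the discounted effect satisfies*
$$\mathbb E\widehat\tau^{\,2}\ge\frac4{T^2}\sum_t\kappa_t\,\mathbb E\operatorname{Var}(V_t\mid x_{1:t-1}).$$
*For every baseline distribution, equality holds under the Markov design with estimator (6) and $\widehat V_t=\mathbb E[V_t\mid x_{1:t-1}]$.*

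The next result removes the requirement of unbiasedness. Let $\delta_t=\max_{w,w'}|Y_t(w)-Y_t(w')|$, and let $\mathcal Y_\Delta$ consist of the schedules in $\mathcal Y$ with $T^{-1}\sum_t\delta_t^2\le\Delta^2$. This limits the size of the effects and leaves their duration unrestricted. Let $R^*_\Delta$ be the minimax risk for the discounted effect on $\mathcal Y_\Delta$, over all procedures.

**Theorem 4 (Sharp Constant for Small Effects).** *For every fixed $\gamma\in[0,1)$ and $\Delta>0$, as $T\to\infty$,*
$$\frac{4B^2-o(1)}{(1-\gamma^2)T}\le R^*_\Delta\le\frac{4(B+4\Delta)^2}{(1-\gamma^2)T}.$$
*The upper bound holds for every $T$. It is achieved by the Markov design and estimator (6), with $\widehat V_1=0$ and $\widehat V_t=\gamma Y^{\rm obs}_{t-1}/(1-\gamma^2)$.*

The constants agree as $\Delta/B\to0$. Both theorems are proved in Section EC.5.

**Remark 1.** For the lag-$p$ effect with $p$ fixed, the same lower-bound argument gives $\liminf_T TR^*(a)\ge4(p+1)B^2$. Hence the risk in Corollary 1 is asymptotically within a factor of two of the best possible.

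### 3.4. Other Estimands

The overlap probability also controls contrasts of nonconstant treatment sequences.

**Proposition 2 (Arbitrary Contrasts).** *Let treatments take values in any finite set. In (1), replace the two constant sequences on each window by any two specified sequences. There is an unbiased procedure with risk at most $8B^2\Omega$.*

The bound does not depend on the number of treatments. It therefore covers several interacting units, by viewing their joint assignment as one treatment. The construction, in Section EC.6, uses the pivotal step of Deville and Tillé (1998), which also underlies the process of Aldous, Lanoue, and Salez (2015).

## 4. Inference and Testing

The proportional design is a known distribution on assignment paths. Redrawing paths from it gives an exact randomization test of the sharp null of no effect.

For the average effect, define the observable quantity
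$$\widehat\Omega=\sum_t\Big[\tfrac13\big(M_t^{1-W_t}\big)^2+\tfrac23M_t^1M_t^0\Big].$$

**Theorem 5 (Finite-Sample Intervals).** *Under the proportional design, $\mathbb E\widehat\Omega=\Omega$. For every $\mathbb Y\in\mathcal Y$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,*
$$|\widehat\tau_a-\tau_a|\le B\sqrt{2\Omega\log(2/\alpha)}\,\big(1+\widehat\Omega/\Omega\big).$$

The proof is in Section EC.7. The expected half-width is $\sqrt{2\log(2/\alpha)}$ times the minimax standard error in Theorem 1.

## 5. Practical Implications, Limitations, and Concluding Remarks

A firm can begin by choosing the horizon over which it wants to evaluate a policy. That choice determines the weights, and recursion (4) then generates the assignment path in advance. For the lag-$p$ effect, each step takes $O(p+1)$ operations. Theorem 1 gives a sufficient experiment length for a desired precision, and Theorem 2 shows when that precision is out of reach. Knowledge of the carryover is needed only to interpret the result as a global effect.

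There are three limitations. First, when carryover outlasts the windows, the estimand depends on the realized history and hence on the design. Proposition 1 shows that some dependence on history is unavoidable. Second, Theorem 1 is exact for estimator (2). For arbitrary estimators on all of $\mathcal Y$, we determine the risk only up to constants. Third, if a finite carryover order is known, other estimators become unbiased, and we do not claim the best constant in that smaller model.

---

# E-Companion

We call a history $w_{1:t}$ a *node* of the binary tree of assignments. A *sign* is a random variable with values $\pm1$.

## EC.1. Results Used

We use Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, and the following three facts.

**(a) The van Trees inequality** (Gill and Levit 1995). Let $\vartheta$ have density $\varepsilon^{-1}\cos^2(\pi\vartheta/(2\varepsilon))$ on $[-\varepsilon,\varepsilon]$. Suppose the data have a finite support not depending on $\vartheta$, probabilities smooth in $\vartheta$, and Fisher information at most $\mathcal I$. Then every estimator satisfies $\mathbb E(\widehat\vartheta-\vartheta)^2\ge(\mathcal I+\pi^2/\varepsilon^2)^{-1}$.

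**(b) Delyon's inequality** (Delyon 2009). For all real $x$, $e^{x-x^2/6}\le1+x+x^2/3$. Indeed, the logarithm of the right side minus that of the left vanishes at zero and has derivative $x^3/(9+9x+3x^2)$.

**(c) Unrevealed signs.** Suppose a schedule is generated from independent signs, and the outcome at each node is a function of a specified set of them. Reveal the path $W_{1:T}$ and all signs attached to its nodes. Given this information, the other signs retain their prior joint law, under any design. This holds because the probability of the path given all signs depends only on the revealed ones.

## EC.2. Proof of Proposition 1

Give node $v$ the mass $|c(v)|$. A node carries at most half of the mass of its period, so each full path carries mass at most one.

Order the full paths lexicographically. The paths through a node form an interval. Let $w$ be the first path such that the set $S$ of nodes whose intervals end at or before $w$ has mass at least $1/2$. Nodes whose intervals end before $w$ have mass less than $1/2$. Nodes whose intervals contain $w$ have mass at most one. Hence the set $S'$ of nodes whose intervals begin after $w$ has mass greater than $1/2$. No path meets both $S$ and $S'$.

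Take independent fair signs $\zeta,\zeta'$. Set the outcome at $v$ to $B\zeta\operatorname{sgn}c(v)$ on $S$, to $B\zeta'\operatorname{sgn}c(v)$ on $S'$, and to zero elsewhere. At least one sign is unrevealed, and its coefficient in $\theta$ is at least $B/2$. By (c), the conditional variance of $\theta$ is at least $B^2/4$. This bounds the average risk, and therefore the worst-case risk, from below. ∎

## EC.3. Proofs from Section 3.1

**Proof of Lemma 1.** For a window $[s,u]$, telescoping gives
$$\prod_{r=s}^uL_r^w-1=\sum_{t=s}^u(L_t^w-1)\prod_{r=s}^{t-1}L_r^w.$$
If $\prod_{r=s}^{t-1}L_r^w\ne0$, then $Y^w_{s,u}=Y^w_{t,u}$. If $\prod_{r=s}^uL_r^w\neq0$, then $Y^w_{s,u}=Y_u^{\rm obs}$. Multiply the identity by $a_{s,u}Y^w_{s,u}$, sum over windows, and subtract the two arms:
$$\widehat\tau_a-\tau_a=\sum_t\big[(L_t^1-1)A_t^1-(L_t^0-1)A_t^0\big].$$
If $0<q_t<1$, the summand is the stated $\xi_t$. If $q_t=1$, then $L_t^1=1$, and positivity gives $A_t^0=0$. The case $q_t=0$ is symmetric. For a fixed schedule, $q_t$ and $A_t^w$ are functions of $W_{1:t-1}$, so $\xi_t$ has conditional mean zero. ∎

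**Proof of Lemma 2.** With $b_t=\sum_{u\ge t}a_{t,u}$, write $M_t^w=b_t+C_t^w$, where
$$C_t^w=\sum_{s<t\le u}a_{s,u}\prod_{r=s}^{t-1}L_r^w.$$
We have $C_1^w=0$. For $t\ge2$, every term of $C_t^w$ contains $L^w_{t-1}$. Hence $C_t^1C_t^0=0$ for all $t$.

Suppose $a_{s,u}>0$ and $s\le r\le u$. Whenever $L_s^w\cdots L_{r-1}^w>0$, we have $M_r^w>0$, so positivity gives $\mathbb E[L_r^w\mid W_{1:r-1}]=1$. Each product in $C_t^w$ with positive weight therefore has mean one. Thus
$$\mathbb E[M_t^1M_t^0]=b_t^2+2b_t\sum_{s<t\le u}a_{s,u}.$$
The right side is the probability that $I$ and $I'$ overlap and that the later of their starting times is $t$. Summing over $t$ proves the lemma. ∎

**Proof of Theorem 1.** By Lemma 1, the risk is $\sum_t\mathbb E\xi_t^2$.

Under the proportional design, put $N_t=M_t^1+M_t^0$. When $0<q_t<1$, both $|A_t^1|/q_t$ and $|A_t^0|/(1-q_t)$ are at most $BN_t$. In all cases, therefore,
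$$|\xi_t|\le2BN_t|W_t-q_t|=2BM_t^{1-W_t},\qquad \mathbb E[\xi_t^2\mid W_{1:t-1}]\le4B^2M_t^1M_t^0.\tag{7}$$
Lemma 2 bounds the risk by $4B^2\Omega$.

Now take any positive design and the schedule with all outcomes equal to $B$. Then $A_t^w=BM_t^w$. For $0<q_t<1$,
$$\mathbb E[\xi_t^2\mid W_{1:t-1}]=4B^2M_t^1M_t^0+B^2\,\frac{\big((1-q_t)M_t^1-q_tM_t^0\big)^2}{q_t(1-q_t)}.$$
For $q_t\in\{0,1\}$, positivity makes $\xi_t$, $M_t^1M_t^0$, and $(1-q_t)M_t^1-q_tM_t^0$ all zero. By Lemma 2, the risk is at least $4B^2\Omega$. Equality requires $(1-q_t)M_t^1=q_tM_t^0$ almost surely for every $t$, which proves the last assertion. ∎

These proofs do not use $\sum a_{s,t}=1$. For any nonnegative weights they hold with $\Omega=\sum_{I\cap I'\ne\emptyset}a_Ia_{I'}$.

## EC.4. Proof of Theorem 2

### EC.4.1. Upper Bound

Write $\Pr(\Lambda>\rho)=x\rho$. Equation (5) gives
$$\mathbb E[\Lambda;\,\Lambda\le\rho]=(1-x)\rho^2,\qquad 0\le x\le1.$$
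The discarded windows contribute at most $2Bx\rho$ to $\tau_a$ in absolute value. Of two overlapping windows, one starts inside the other, so the overlap sum of the retained weights is at most $2(1-x)\rho^2$. By Theorem 1 and the triangle inequality, the root mean squared error is at most
$$B\rho\big(2x+\sqrt{8(1-x)}\big)\le3B\rho,$$
using $\sqrt{8y}\le1+2y$.

### EC.4.2. Lower Bound

Scale so that $B=1$. Fix a procedure with finite worst-case risk $R$.

**Step 1: Rays, ages, and groups.** Prepend a fictitious assignment $w_0=0$ to every path. A *run* is a maximal interval of constant assignment. If the last run of the node $w_{0:t}$ starts at $r$, we say that the node lies on the *ray* labeled $w_{0:r}$. Its *age* is
$$\ell_r(t)=b_{r+1}+\dots+b_t.$$
A node of positive age has *level* $k\in\mathbb Z$ if $2^{k-1}\rho<\ell_r(t)\le2^k\rho$.

For a ray starting at $r$, divide the periods after $r$ into groups. Set $u_0=r$, and let $u_{i+1}$ be the first period after $u_i$ with $\ell_r(u_{i+1})\ge2\ell_r(u_i)$. The groups are the intervals $(u_{i-1},u_i]$, together with a final group of any remaining periods.

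For every $e>r$, some group $\Gamma\subseteq(r,e]$ satisfies
$$\sum_{s\in\Gamma}b_s\ge\ell_r(e)/4.\tag{8}$$
To see this, take the last $u_i\le e$. We have $i\ge1$ because $u_1=r+1$. Maximality gives $\ell_r(u_i)\ge\ell_r(e)/2$. The group $(u_{i-1},u_i]$ has weight $\ell_r(u_i)-\ell_r(u_{i-1})\ge\ell_r(u_i)/2$.

**Step 2: Two random schedules.** For $\vartheta\in\{-1/2,1/2\}$, draw the following signs independently.

- For each ray and each of its groups, draw a fair sign $\zeta$. Attach it to every node of every ray that branches off by a switch at a period in that group.
- For each ray and each level $k$ occurring on it, draw a sign $\eta$ with mean $\vartheta\min(2^k,1)$. Attach it to the nodes of that ray at that level.

Set $\zeta=0$ on the ray starting at period zero, and $\eta=0$ at nodes of age zero. Each node now has one value of $\zeta$ and one of $\eta$. Define
$$Y_t(w_{1:t})=(2w_t-1)\,\frac{\zeta+\eta}2.$$
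This schedule belongs to $\mathcal Y$. Given the path, $\tau_a$ is a linear combination of the signs with nonnegative coefficients.

Let $\mathcal G$ consist of the path and all signs attached to its nodes. Let $P_\pm$ be the law of $\mathcal G$, and let $\mu_\pm=\mathbb E_\pm[\tau_a\mid\mathcal G]$, under $\vartheta=\pm1/2$. The estimator is a function of $\mathcal G$, so
$$R\ge\mathbb E_\pm(\widehat\tau-\mu_\pm)^2+\mathbb E_\pm\operatorname{Var}_\pm(\tau_a\mid\mathcal G).\tag{9}$$
List the realized runs as $[r_j,e_j]$, and put
$$\ell^{(j)}=\ell_{r_j}(e_j),\qquad Q=\sum_j\big(\ell^{(j)}\big)^2,\qquad\nu=64R/\rho^2.$$

**Step 3: Long runs leave large unobserved terms.** For each run with $\ell^{(j)}>0$, choose $\Gamma\subseteq(r_j,e_j]$ as in (8). The path does not switch in $\Gamma$, so the sign $\zeta$ of this ray and group is unrevealed. Every window $[s,t]$ with $s\in\Gamma$ involves that sign through the arm $1-W_{s-1}$. Its coefficient in $\tau_a$ is therefore at least $\ell^{(j)}/8$.

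Different runs give different signs. By (c), $\operatorname{Var}_\pm(\tau_a\mid\mathcal G)\ge Q/64$, and (9) implies
$$\mathbb E_\pm Q\le\nu\rho^2.\tag{10}$$

**Step 4: Short runs give little information.** For $0\le y\le1/2$, the divergence between signs with means $y$ and $-y$ is
$$y\log\frac{1+y}{1-y}\le\frac94y^2.$$
A sign $\eta$ of level $k$ thus contributes at most $\frac9{16}4^k$. A run of positive age reveals only levels up to its final level $k_j$, and $2^{k_j}<2\ell^{(j)}/\rho$. Its total contribution is at most
$$\frac9{16}\cdot\frac43\cdot4^{k_j}\le\frac{3(\ell^{(j)})^2}{\rho^2}.$$
Assignments and signs $\zeta$ have the same conditional laws under $P_+$ and $P_-$. The chain rule, (10), and Pinsker's inequality give
$$\mathrm{KL}(P_+\|P_-)\le3\nu,\qquad\mathrm{TV}(P_+,P_-)\le\sqrt{3\nu/2}.\tag{11}$$

**Step 5: The conditional means are separated.** Consider a window $[s,t]$ with $a_{s,t}>0$, and the arm $W_{s-1}$. Its end node lies on the ray of the run $j$ containing $s-1$. The age of that node is $\ell_{r_j}(t)\ge\lambda_{s,t}>0$. If its sign $\eta$ is unrevealed, then by (c) the window contributes at least
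$$a_{s,t}\,\frac{\min(\lambda_{s,t},\rho)}{2\rho}$$
to $\mu_+-\mu_-$. All other contributions to this difference are nonnegative.

If the sign is revealed, run $j$ contains a node of the same level, so $\ell_{r_j}(t)\le2\ell^{(j)}$. Every such window has span at most $2\ell^{(j)}$. For a given $j$, their total weight is also at most $2\ell^{(j)}$: if $s^*$ is the latest of their starting times, that weight is at most $\ell_{r_j}(s^*)$. These windows therefore account for at most $4Q$ of the sum
$$\sum_{s\le t}a_{s,t}\min(\lambda_{s,t},\rho)=\rho^2.$$
It follows that
$$\mu_+-\mu_-\ge\frac{\rho^2-4Q}{2\rho}.\tag{12}$$

**Step 6: Conclusion.** On the event $Q\le\rho^2/8$, (12) gives $\mu_+-\mu_-\ge\rho/4$, and hence
$$(\widehat\tau-\mu_+)^2+(\widehat\tau-\mu_-)^2\ge\rho^2/32.$$
By (10), (11), and Markov's inequality, this event has mass at least $1-\sqrt{3\nu/2}-8\nu$ under the measure $\min(P_+,P_-)$. Adding the two inequalities in (9) yields
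$$\nu\ge1-\sqrt{3\nu/2}-8\nu.$$
This fails for $\nu\le1/16$. Thus $R\ge\rho^2/1024$. ∎

## EC.5. Proofs from Section 3.3

For the discounted weights, (4) gives $g_t^w(u)=G_t^w\gamma^{u-t}/T$, where
$$G_1^w=1,\qquad G_{t+1}^w=\gamma L_t^wG_t^w+1-\gamma.$$
Both pending weights are always positive. Under any positive design and any schedule, induction gives $\mathbb EG_t^w=1$. Since $L_t^1L_t^0=0$, it follows that
$$\mathbb E[G_t^1G_t^0]=\kappa_t.\tag{13}$$

Under the proportional design, induction gives $G_t^1+G_t^0=2$ and $L_t^wG_t^w=2\cdot\mathbf 1\{W_t=w\}$. Hence $q_t=(1+\gamma Z_{t-1})/2$, which is the Markov design, and (2) takes the stated form. The conditional variance of $Z_t$ is $\kappa_t$. With $V_t^w=\sum_{u\ge t}\gamma^{u-t}Y^w_{t,u}$, Lemma 1 becomes
$$\widehat\tau^{\rm aug}-\tau_a=\frac1T\sum_t(Z_t-\gamma Z_{t-1})\big(V_t^1+V_t^0-2\widehat V_t\big).\tag{14}$$

### EC.5.1. Proof of Theorem 3

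We first characterize unbiased procedures for arbitrary weights. The lemma is a finite-sample counterpart of the augmented weighting representation of Robins, Rotnitzky, and Zhao (1994).

**Lemma 3.** *If a procedure is unbiased on $\mathcal Y$, its design is positive and its estimator has the form*
$$\widehat\tau=\widehat\tau_a+\sum_t(W_t-q_t)\,h_t(W_{1:t-1},Y^{\rm obs}_{1:t-1}).$$

*Proof.* Suppose that under some schedule a reachable history $w_{1:t-1}$ has $M_t^w>0$ and gives arm $w$ probability zero. Choose $u$ with $g_t^w(u)>0$. The node $(w_{1:t-1},w,\dots,w)$ of length $u$ is never reached. Its coefficient in $\mathbb E\tau_a$ is nonzero, since one window contributes to it and all contributions have the same sign. Changing its outcome changes $\mathbb E\tau_a$ without changing the law of the data. This contradicts unbiasedness.

By Lemma 1, the statistic $D=\widehat\tau-\widehat\tau_a$ now has mean zero under every schedule. For a reachable node $v$ of length $t$, put $d(v)=\mathbb E[D\mid W_{1:t}=v]$. This quantity can depend only on the outcomes at ancestors of $v$, at $v$, and at descendants of $v$.

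Change the outcomes at $v$ and its descendants. Neither $\Pr(W_{1:t}=v)$ nor $\mathbb E[D;\,W_{1:t}\ne v]$ changes. Since $\mathbb ED=0$, neither does $d(v)$. Thus $d(v)$ depends only on $v$ and the outcomes observed before period $t$.

Take $h_t=d(W_{1:t-1},1)-d(W_{1:t-1},0)$ when $0<q_t<1$, and $h_t=0$ otherwise. The martingale $d(W_{1:t})$ runs from $0$ to $D$ with increments $(W_t-q_t)h_t$. ∎

Under the baseline schedule, $\tau_a=0$ and $A_t^w=G_t^wV_t/T$. Lemmas 1 and 3 give
$$\mathbb E\widehat\tau^{\,2}=\sum_t\mathbb E\big[q_t(1-q_t)(K_tV_t+h_t)^2\big],\qquad K_t=\frac1T\Big(\frac{G_t^1}{q_t}+\frac{G_t^0}{1-q_t}\Big).$$
Given $x_{1:t-1}$, the assignments $W_{1:t-1}$ are independent of $x_{t:T}$. Also, $q_t(1-q_t)K_t^2\ge4G_t^1G_t^0/T^2$. The $t$-th term is therefore at least
$$\frac4{T^2}\,\mathbb E\big[G_t^1G_t^0\operatorname{Var}(V_t\mid x_{1:t-1})\big].$$
Conditioning on $x_{1:T}$ and applying (13) proves the bound. Equation (14), with $V_t^1=V_t^0=V_t$, proves equality for the stated procedure. ∎

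### EC.5.2. Proof of Theorem 4

**Upper bound.** Decompose the schedule as $Y_t(w)=x_t+D_t(w)$, where $x_t=Y_t(0,\dots,0)$ and $|D_t(w)|\le\delta_t$. The design ignores outcomes and the error is linear in the schedule, so we bound the two parts separately.

For the schedule $x$, the estimand is zero and the estimator equals
$$\frac2T\Big[\sum_{t<T}\frac{Z_t-\gamma Z_{t+1}}{1-\gamma^2}\,x_t+Z_Tx_T\Big].$$
The chain $Z_{1:T}$ is stationary and reversible. Hence the variables $Z_t-\gamma Z_{t+1}$ and $Z_T$ are uncorrelated, with variances $1-\gamma^2$ and $1$. The mean square is at most $4B^2/((1-\gamma^2)T)$.

For the schedule $D$, the last factor in (14) is bounded in absolute value by
$$e_t=2\sum_{u\ge t}\gamma^{u-t}\delta_u+\frac{\delta_{t-1}}{1-\gamma},\qquad\delta_0=0.$$
Young's convolution inequality gives $\|e\|_2\le3\|\delta\|_2/(1-\gamma)$. Cauchy–Schwarz gives $e_1^2\le4\|\delta\|_2^2/(1-\gamma^2)$. The mean squared error of this part is therefore at most
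$$\frac{e_1^2+(1-\gamma^2)\|e\|_2^2}{T^2}\le\frac{40\Delta^2}{(1-\gamma^2)T}.$$
The triangle inequality and $\sqrt{40}\le8$ complete the upper bound.

**Lower bound.** Let $B=1$, and truncate the estimator to $[-2,2]$, which cannot increase its risk. Draw $\vartheta$ as in (a), with $\varepsilon=T^{-1/3}$. Independently draw a fair sign $Y_0$, uniform variables $U_t$ on $[0,1]$, and refresh indicators $F_t\sim\text{Bernoulli}(1-\gamma)$. Define
$$Y_t(w_{1:t})=\begin{cases}Y_{t-1}(w_{1:t-1}),&F_t=0,\\[2pt]2\cdot\mathbf 1\big\{U_t\le\tfrac12+\tfrac12\vartheta(2w_t-1)\big\}-1,&F_t=1.\end{cases}$$
Let $J_t$ be half the difference between the values of the second line at $w_t=1$ and $w_t=0$. Given $\vartheta$, the $J_t$ are independent, take values in $\{0,\operatorname{sgn}\vartheta\}$, and have mean $\vartheta$. Let $r(t)$ be the last refresh at or before $t$. Terms involving $r(t)$ are taken to be zero if there is no such refresh.

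*The schedule has small effects.* We have $\delta_t=2|J_{r(t)}|$. By Chernoff's bound and a union bound, with probability $1-o(1/T)$ both of the following hold: $\sum_t|J_t|\le2\varepsilon T$, and no refresh governs more than $(\log T)^2$ periods. On this event $T^{-1}\sum_t\delta_t^2\le8\varepsilon(\log T)^2$, so the schedule lies in $\mathcal Y_\Delta$ for large $T$. Since the loss is bounded, the worst-case risk on $\mathcal Y_\Delta$ is at least the average risk minus $o(1/T)$.

*The estimand is close to a multiple of $\vartheta$.* The window $[s,t]$ has effect $2J_{r(t)}$ if $s\le r(t)$, and zero otherwise. Since $\sum_{s\le r}a_{s,t}=\gamma^{t-r}/T$,
$$\tau_a=\frac2T\sum_t\gamma^{t-r(t)}J_{r(t)}.$$
Thus $\mathbb E[\tau_a\mid\vartheta]=d_T\vartheta$, where
$$d_T=\frac2T\sum_t\sum_{k=0}^{t-1}(1-\gamma)\gamma^{2k}\longrightarrow\frac2{1+\gamma}.$$
Given $\vartheta$ and the refreshes, each $J_r$ has coefficient at most $2/((1-\gamma)T)$, so the conditional variance is $O(\varepsilon/T)$. Changing one refresh indicator changes the conditional mean by at most $2\varepsilon/((1-\gamma)T)$. By the Efron–Stein inequality, that mean has variance $O(\varepsilon^2/T)$ given $\vartheta$. Hence
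$$\mathbb E(\tau_a-d_T\vartheta)^2=o(1/T).\tag{15}$$

*The information is bounded for every design.* Reveal $Y_0$ to the experimenter. Given the past data and $W_t$, the observed outcome is a sign with mean $\gamma Y^{\rm obs}_{t-1}+(1-\gamma)\vartheta Z_t$. The assignment probabilities do not involve $\vartheta$. The Fisher information is therefore at most
$$\frac{T(1-\gamma)^2}{1-(\gamma+(1-\gamma)\varepsilon)^2}=(1+o(1))\,T\,\frac{1-\gamma}{1+\gamma}.$$
Since $\varepsilon^{-2}=o(T)$, (a) gives
$$\mathbb E(\widehat\tau-d_T\vartheta)^2\ge\frac{4-o(1)}{(1-\gamma^2)T},$$
uniformly over procedures. Combining this with (15) proves the theorem. ∎

For Remark 1, refresh deterministically at periods $1,\,p+2,\,2p+3,\dots$. Each lag-$p$ window contains a refresh, so $\tau_a=2(T-p)^{-1}\sum_{t>p}J_{r(t)}$, and (15) holds with $d_T=2$. The information is at most $\lceil T/(p+1)\rceil/(1-\varepsilon^2)$. Applying (a) gives the stated bound.

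## EC.6. Proof of Proposition 2

A *target* $i$ is a window $[s,t]$ together with one of its two sequences. Its value $z_i$ is the corresponding potential outcome, multiplied by its sign in the contrast. This value is determined by $W_{1:s-1}$. Give the target an initial stake $X_i=a_i$, where $a_i=a_{s,t}$.

At the start of each period, consider the targets with positive stakes whose windows contain that period. While two of them, $i$ and $j$, prescribe different treatments for it, hold a contest. Give $X_i+X_j$ to target $i$ with probability $X_i/(X_i+X_j)$, and to target $j$ otherwise. The loser's stake becomes zero. Then assign the treatment on which the survivors agree, or any treatment if there are none.

A target with a positive final stake has been followed throughout its window. The estimator $\sum_iX_i^{\rm final}z_i$ is therefore observable. Its error is the sum of the changes in $\sum_iX_iz_i$ over the contests. Both contestants' values are determined before their contest. Each change thus has conditional mean zero and conditional variance
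$$X_iX_j(z_i-z_j)^2\le4B^2X_iX_j.$$

Until $i$ and $j$ meet, a contest changes at most one of their stakes, and it preserves that stake's mean. Hence $X_iX_j$ is a nonnegative martingale up to their meeting. They meet at most once, so their expected contribution to the risk is at most $4B^2a_ia_j$. Only targets with overlapping windows can meet. The sum of $a_ia_j$ over such unordered pairs is at most $2\Omega$. ∎

## EC.7. Proof of Theorem 5

Under the proportional design,
$$\mathbb E\big[(M_t^{1-W_t})^2\mid W_{1:t-1}\big]=M_t^1M_t^0,$$
so Lemma 2 gives $\mathbb E\widehat\Omega=\Omega$.

Let $\sigma_t^2=\mathbb E[\xi_t^2\mid W_{1:t-1}]$. For real $\beta$, (b) implies
$$\mathbb E\big[e^{\beta\xi_t-\beta^2\xi_t^2/6}\mid W_{1:t-1}\big]\le1+\beta^2\sigma_t^2/3\le e^{\beta^2\sigma_t^2/3}.$$
By (7), $\sum_t(\xi_t^2/6+\sigma_t^2/3)\le2B^2\widehat\Omega$. Iterating the conditional bound gives
$$\mathbb E\exp\big\{\beta(\widehat\tau_a-\tau_a)-2\beta^2B^2\widehat\Omega\big\}\le1.$$
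Apply Markov's inequality at $\beta$ and $-\beta$, for $\beta>0$. With probability at least $1-\alpha$,
$$|\widehat\tau_a-\tau_a|\le\frac{\log(2/\alpha)}\beta+2\beta B^2\widehat\Omega.$$
Choosing $\beta=\sqrt{\log(2/\alpha)/(2B^2\Omega)}$ proves the theorem. ∎
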